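\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Peano coverings of boundaries of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{generalized covering maps, Gromov boundary, small loops, Higman embedding}
\subjclass[2020]{Primary 55Q52, 20F67; Secondary 57M10, 03E15}

\begin{abstract}
We construct a one-ended torsion-free hyperbolic group $G$ whose boundary is a
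two-dimensional Peano continuum with no generalized universal covering in the
sense of Fischer and Zastrow. The failure is as large as possible: the
fundamental group of every connected Peano covering space of $\partial G$
contains the fundamental group of every Polish space. It also contains every
Polish group, hence every countable group. Dimension two cannot be lowered.

The proof combines a theorem realizing compactified covering spaces as retracts
of boundaries of hyperbolic groups with a version of Higman's embedding theorem
that controls null-homotopies at infinity. In contrast, the boundary of a
one-ended hyperbolic Coxeter group always has a generalized universal covering.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The boundary of a one-ended hyperbolic group is a Peano continuum
(Bestvina--Mess, Bowditch, Swarup; see \cite{BesMes}, \cite{Swa}), but it
seldom has a classical universal cover. Such spaces are among the motivating
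examples for the generalized coverings of Fischer and Zastrow \cite{FisZas} and
for the Peano covering maps of Brodskiy, Dydak, Labuz and Mitra \cite{BDLM}.
This paper decides whether those theories supply a simply connected cover for
every such boundary.

We need two notions, the first from \cite{BDLM} and the second from \cite{Vir1}.

\begin{definition}
A map $p\colon E\to Z$ is a {\bf Peano covering map} if it is a Serre fibration,
its fibers have trivial path components, and the path components of the sets
$p^{-1}(U)$, $U$ open in $Z$, form a basis of $E$.
\par An element of $\pi_1(Z,z)$ is {\bf small} if every neighborhood of $z$
contains a loop representing it.
\end{definition}

Every path-connected space has a universal Peano covering
\cite[7.10]{BDLM}. When it is simply connected, it is the generalized universal
covering of \cite{FisZas}. Problem 7.11 of \cite{BDLM} asks for which spaces
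that happens. For metrizable spaces, Brazas and Fischer \cite{BraFis} and Brazas
\cite{Bra} translated the condition into statements about test maps and infinite
products of paths. The absence of non-trivial small elements is necessary, and
Virk and Zastrow \cite{VirZas} showed it is not sufficient. For boundaries of
hyperbolic groups, the published results we know are positive. They cover
one-dimensional boundaries (see \cite{FisZas}, \cite{ConFis}), trees of
manifolds \cite{FisGui}, and locally simply connected boundaries, which Barrett
\cite{Bar} characterized.

Our main result is Theorem \ref{Main}. {\em There is a one-ended torsion-free
hyperbolic group $G$ with $\dim\partial G=2$ and a point $\xi\in\partial G$ such
that the group of small elements of $\pi_1(\partial G,\xi)$ contains every
Polish group and the fundamental group of every Polish space.} Small elements
lift to loops in all Peano coverings, so all these groups survive in the
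universal Peano covering space of $\partial G$. In particular, one fixed
boundary accounts for all subgroups of fundamental groups of compact metric
spaces. For comparison, Virk \cite{Vir2} realized each countable group as the
fundamental group of a compactum, and Wu \cite{Wu} realized the universal
analytic equivalence relation as homotopy of loops in a compactum. Their spaces
are built for the purpose and are not locally connected.

The proof has two parts. The first (see \ref{Retract}) bears on the question of
Kapovich and Kleiner \cite{KapKle} of which spaces are boundaries. If $K$ is a
connected regular cover of a finite polyhedron of dimension at most three, with
torsion-free hyperbolic deck group $H$, then $K\cup\partial H$ is a retract of
the boundary of a hyperbolic group. We use right-angled polytopes as in the
basic construction of Davis \cite{Dav}, and we branch over a vertex along an
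infinite cover of its link, as Leary \cite{Lea} did for cube complexes.

The second part (see \ref{Relations}) chooses $K$ so as to impose uncountably
many prescribed relations on loops in $\partial H$. Sequences are encoded by
infinite products of shrinking loops, a familiar device for the Hawaiian Earring
(see \cite{ConSpe}). Each relation is carried by a large disk, so a homotopy can
use only finitely many of them, as in the Harmonic Archipelago \cite{BogSie}.
The difficulty is that $K$ has to be $H$-invariant and finite modulo $H$. We
deal with the translates of the relations by choosing loops whose linking with
an orbit of $H$ can be controlled. Finiteness comes from Higman's theorem
\cite{Hig} and the rope trick used in its proof \cite[IV.7]{LynSch}.

\section{Constructing hyperbolic cones}\label{SECTION Cones}

In this section we place a cone over a given complex inside a compact negatively
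curved complex, in such a way that the cone never returns to its vertex.

We use the following facts (see \cite[II.5]{BriHae}, \cite{Dav}). A flag complex
with the all-right spherical metric is CAT(1), and its full subcomplexes are
$\pi$-convex. A piecewise hyperbolic complex with finitely many shapes of cells
and CAT(1) vertex links is locally CAT($-1$). If it is simply connected, it is
CAT($-1$).

For a simplicial complex $B$, let $OB$ be the complex with vertices $(v,\pm)$,
$v$ a vertex of $B$, whose simplices are the sets projecting injectively onto
simplices of $B$. We identify $B$ with the subcomplex spanned by the vertices
$(v,+)$. Forgetting signs is a retraction $OB\to B$. If $B$ is flag, so is $OB$.
If $B$ is connected and has an edge, $OB$ is connected.

\begin{proposition}\label{Cone}
Let $n\in\{2,3,4\}$ and let $B$ be a finite flag complex whose vertices are
colored by $1,\ldots,n$, adjacent vertices having different colors. There are a
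finite connected locally CAT($-1$) piecewise hyperbolic complex $P$ of dimension
at most $n$, a vertex $p$ with all-right link $OB$, and a map
$c\colon B\times[0,\infty)\to P$ such that:
\begin{itemize}
\item[a)] $c(k,\cdot)$ is a unit speed local geodesic leaving $p$ in the
direction $k$,
\item[b)] for all sufficiently small $\epsilon>0$, the set
$c(B\times[\epsilon,\infty))$ misses the open $\epsilon$-ball about $p$,
\item[c)] $c(v,\cdot)$ is eventually periodic for each vertex $v$ of $B$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\Pi\subset\mathbb H^n$ be a compact right-angled polytope (a pentagon, a
dodecahedron or a $120$-cell). Number its facets $F_1,\ldots,F_N$ so that
$F_1,\ldots,F_n$ meet at a vertex $y$. For $j\le n$ let $\Lambda_j$ be the set
of vertices of $OB$ of color $j$. For $j>n$ put $\Lambda_j=\{0,+,-\}$.

Consider pairs $(x,\lambda)$, where $x\in\Pi$ and $\lambda$ assigns a label
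$\lambda_j\in\Lambda_j$ to each $j$ with $x\notin F_j$. We require the labels
with $j\le n$ to span a simplex of $OB$, possibly empty. These pairs form a
finite complex. Its cells are labeled copies of faces of $\Pi$, and the $j$-th
label is forgotten on $F_j$. The link of a vertex $(x,\lambda)$ is the all-right
join of the sets $\Lambda_j$ with $j>n$, $x\in F_j$, and of the link in $OB$ of
the simplex spanned by $\lambda$. It is flag. Let $p$ be the vertex $y$ with all
labels $0$, and let $P$ be its component. The link of $p$ is $OB$.

Reflections in the facets of $\Pi$ tile $\mathbb H^n$ and define a folding map
$\phi\colon\mathbb H^n\to\Pi$. The set $\phi^{-1}(F_j)$ is a union of disjoint
hyperplanes, the walls of type $j$. For $x$ on none of them, let $n_j(x)$ be the
number of those that separate $x$ from $\Int\Pi$.

Let $\sigma$ be a simplex of $B$ with vertices $v_i$ of colors $i\in I$. Let
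$C_\sigma$ be the infinite geodesic cone with vertex $y$ over the face
$\Pi\cap\bigcap_{j\le n,\,j\notin I}F_j$. It is a union of faces of tiles. Send
$x\in C_\sigma$ to $(\phi(x),\lambda)$, where the labels that are needed are
$$\lambda_j=\begin{cases}
(v_j,(-1)^{n_j(x)})& \text{if } j\in I,\\
0& \text{if } j>n \text{ and } n_j(x)=0,\\
(-1)^{n_j(x)}& \text{if } j>n \text{ and } n_j(x)>0.
\end{cases}$$
Faces of tiles are sent isometrically onto cells. The maps agree on common faces
of the cones, so in polar coordinates they define $c$.

When one crosses a wall of type $j$ inside $C_\sigma$, the label $\lambda_j$
changes and the other labels do not. Hence the link of each interior cell of
$C_\sigma$, a join of pairs of points, is mapped isomorphically onto a full
subcomplex of the link of its image. This gives a).

Suppose a vertex $x\in C_\sigma$ is sent to $p$. Then no wall of type $j>n$
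contains $x$ or separates it from $\Int\Pi$. So $x$ is interior to the union of
the $2^n$ tiles around $y$, and $x=y$. Thus only faces containing $y$ are sent
to cells containing $p$, which gives b).

The ray $c(v,\cdot)$ comes from the prolongation of an edge of $\Pi$. That
prolongation crosses walls of two types alternately, so its labels are periodic
after the first edge. This gives c).
\end{proof}

We fix $\epsilon$ as in b), so small that the $2\epsilon$-ball about $p$ is a
metric cone over $OB$.

Let $X$ be a CAT($-1$) piecewise hyperbolic complex with finitely many shapes,
and put $\overline X=X\cup\partial X$. For a vertex $v$, the map
$$\log_v\colon\overline X\setminus\{v\}\to\Lk(v)$$
sends $x$ to the initial direction of the geodesic from $v$ to $x$. It is
continuous and has two standard properties, the first of which follows from
comparison with $\mathbb H^2$.
\begin{itemize}
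\item[L1.] A path of length $l$ staying at distance at least $\rho$ from $v$ is
sent to a path of length at most $l/\sinh\rho$.
\item[L2.] If $\log_v x$ and $\log_v x'$ are at distance at least $\pi$, the
geodesic from $x$ to $x'$ passes through $v$.
\end{itemize}

\section{Retracts of boundaries}\label{SECTION Retracts}

Suppose a hyperbolic group $H$ acts freely and cocompactly on a connected
complex $K$. We write $\overline K=K\cup\partial H$ for the usual
compactification. If $h_i\in H$ and the points $k_i$ stay in a compact subset of
$K$, then $h_ik_i\to\xi\in\partial H$ if and only if $h_i\to\xi$. The complex
$K$ need not be simply connected.

\begin{theorem}\label{Retract}
Let $K$ be a connected regular cover of a finite polyhedron $B$ of dimension
$d\in\{1,2,3\}$, whose deck group $H$ is infinite, torsion-free and hyperbolic.
There is a one-ended torsion-free hyperbolic group $G$ such that $\overline K$
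embeds in $\partial G$ as a retract and
$\dim\partial G\le\max(d,\dim\partial H)$.
\end{theorem}

The proof occupies the rest of this section. Subdivide $B$ barycentrically,
color its vertices by dimension, and apply \ref{Cone} with $n=d+1$. The covering
$OK\to OB$ is regular with group $H$. It defines a complex of groups over $P$
with local group $H$ at $p$, with link $OK$ in the local development at $p$, and
with all other local groups trivial. As $OK$ is flag, this complex of groups has
curvature at most $-1$. It is therefore developable
\cite[III.$\mathcal C$.4.17]{BriHae}.

We obtain a group $G\supset H$ acting on a CAT($-1$) complex $X$ with $X/G=P$,
and a vertex $o$ over $p$ with stabilizer $H$ and link $OK$. If $V=G\cdot o$,
then $X\setminus V\to P\setminus\{p\}$ is a regular covering with group $G$.
Finite subgroups of $G$ fix points of $X$, so $G$ is torsion-free.

\begin{lemma}
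$G$ is hyperbolic relative to $H$. Consequently, $G$ is hyperbolic and $H$ is
quasiconvex in $G$.
\end{lemma}
\begin{proof}
The graph $X^{(1)}$ is quasi-isometric to $X$ \cite[I.7.45]{BriHae}, so it is
hyperbolic. It has finitely many orbits of edges and trivial edge stabilizers.
By the definition in \cite{Bow}, it remains to see that each edge lies in only
finitely many circuits of a given length $l$.

Follow such a circuit. Vertices outside $V$ have finite valence. At $v\in V$,
apply L1 to the part of the circuit complementary to its two edges at $v$. It
shows that the directions of these edges are within a constant multiple of $l$
of each other in the locally finite complex $\Lk(v)$. So at each step there are
finitely many ways to continue.

The second sentence follows from \cite[Corollary 2.41 and Lemma 5.4]{Osi}.
\end{proof}

The Bowditch boundary of $(G,H)$ is the set $\Delta=V\cup\partial X$ with a
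compact metrizable topology. We need the following facts about it. The first is
from \cite[Sections 8 and 9]{Bow}. For the others see \cite{Tra} and \cite{Man}.
\begin{itemize}
\item[B1.] The subspace $\partial X$ has its usual topology. If
$\zeta_i\to v\in V$ and $A$ is a finite set of vertices other than $v$, then for
large $i$ some geodesic of $X^{(1)}$ from $v$ to $\zeta_i$ misses $A$.
\item[B2.] There is an equivariant quotient map $q\colon\partial G\to\Delta$
with $q^{-1}(go)=g\,\partial H$ and with one-point fibers over $\partial X$.
\item[B3.] $\Delta$ has no isolated points, and $H$ acts cocompactly on
$\partial G\setminus\partial H$.
\end{itemize}

\begin{lemma}\label{LogContinuous}
$\log_o\colon\Delta\setminus\{o\}\to OK$ is continuous.
\end{lemma}
\begin{proof}
It is continuous on $\partial X$, which is dense because $V$ is countable and
$\Delta$ is perfect. As the range is regular, it suffices to show that
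$\log_o\zeta_i\to\log_ov$ whenever points $\zeta_i\in\partial X$ converge to
$v\in V\setminus\{o\}$.

By B1 there are geodesic rays in $X^{(1)}$ from $v$ to $\zeta_i$ whose second
vertices $w_i$ leave every finite set. For $k\ge2$, the $k$-th edge of such a
ray is at distance at least $\max(\epsilon,k/C-C)$ from $v$, where $C$ is a
constant. Summing the estimates in L1 bounds the distance from $\log_vw_i$ to
$\log_v\zeta_i$ independently of $i$. So $\log_v\zeta_i$ leaves every bounded
subset of $\Lk(v)$. By L2, for large $i$ the geodesic from $o$ to $\zeta_i$
passes through $v$, and then $\log_o\zeta_i=\log_ov$.
\end{proof}

\begin{proof}[Proof of \ref{Retract}]
Let $r\colon\partial G\setminus\partial H\to K$ be the composition of $q$,
$\log_o$, and the retraction $OK\to K$. It is $H$-equivariant, and it is
continuous by \ref{LogContinuous}.

The cone $K\times[0,\epsilon]\to X$ at $o$ covers the beginning of $c$. By
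\ref{Cone}b) and homotopy lifting, it extends to an $H$-equivariant map
$K\times[0,\infty)\to X$ covering $c$. Local geodesics in $X$ are geodesics, so
the endpoints of these rays define a continuous map $K\to\partial X$ that is a
section of $\log_o$ over $K$. The closed map $q$ is a homeomorphism over
$\partial X$. We obtain a continuous $H$-equivariant map
$s\colon K\to\partial G\setminus\partial H$ with $r\circ s=\mathrm{id}$.

Extend $r$ and $s$ by the identity of $\partial H$. Since $G$ acts on
$\partial G$ as a convergence group,
\begin{equation}\label{Conv}
h_i\in H,\ h_i\to\xi\in\partial H\quad\Longrightarrow\quad
h_iA\to\xi\ \text{ for each compact }A\subset\partial G\setminus\partial H.
\end{equation}
This shows that $s$ is continuous on $\overline K$. Now suppose points
$\zeta_i\notin\partial H$ converge to $\xi\in\partial H$. By B3, write
$\zeta_i=h_ia_i$ with all $a_i$ in one compact set
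$A\subset\partial G\setminus\partial H$. The elements $h_i$ leave every finite
set, and by \eqref{Conv} their only accumulation point is $\xi$. Hence
$r(\zeta_i)=h_ir(a_i)\to\xi$. Thus $r$ is continuous, and $s(\overline K)$ is a
retract of $\partial G$.

The contractible complex $X$ has dimension at most $d+1$, and only vertices have
non-trivial stabilizers. So $\cd G\le\max(d+1,\cd H)$ \cite[VIII.2]{Bro}. The
boundary of a torsion-free hyperbolic group has dimension one less than the
cohomological dimension \cite{BesMes}, and the bound on $\dim\partial G$ follows.

Finally, the non-degenerate continuum $s(\overline K)$ lies in one component of
$\partial G$. That component is the boundary of a one-ended free factor of $G$
(see \cite[Section 10]{Bow}). Replace $G$ by that factor and restrict $r$.
\end{proof}

\section{Loops that bound}\label{SECTION Higman}

Theorem \ref{Retract} needs a complex with finitely many orbits of cells. Here
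we show that, for loops in $\partial H$, a recursively enumerable family of
bounded cells serves equally well.

In this section $X$ is a simplicial $2$-complex with a proper CAT($-1$) metric,
$H$ acts on it freely and cocompactly by simplicial isometries, $X^\circ$ is a
connected $H$-invariant subcomplex, and $x_0$ is a vertex of $X^\circ$. Thus
$\partial X=\partial H$. The word problem in $H$ is solvable, so edge paths of
$X^\circ$ can be handled algorithmically.

\begin{definition}
A {\bf complex over $X$} is a CW complex $Y$ with a free cellular action of $H$
and an equivariant map $\mu\colon Y\to X$. A subset of $Y$ is {\bf bounded} if
its image in $X$ is.
\par A {\bf filling} in $Y$ of a loop $\gamma\colon\partial D^2\to\partial X$ is
a map $f\colon U\to Y$, with $U$ open in $\Int D^2$, such that $\mu\circ f$
extends to a map $\bar f\colon D^2\to\overline X$ satisfying
$\bar f(D^2\setminus U)\subset\partial X$ and $\bar f|\partial D^2=\gamma$. If a
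filling exists, we say $\gamma$ {\bf bounds in $Y$}.
\end{definition}

The preimage under $\bar f$ of a closed bounded subset of $X$ is a compact
subset of $U$. If $Y$ is connected and $Y/H$ is finite, then $\gamma$ bounds in
$Y$ exactly when it is null-homotopic in $\overline Y$.

Call two complexes over $X$ {\bf equivalent} if there are maps between them in
both directions that change $\mu$ by a bounded distance. Composing a filling
with such a map gives a filling of the same loop. So the same loops bound in
equivalent complexes.

The next lemma is a topological form of the rope trick. Let $L$ be a connected
complex with a base vertex, let $J$ be a group given by a presentation, let
$A\subset J$ be generated by elements $a_i$, and let
$\varphi\colon A\to\pi_1(L)$ be a homomorphism. Form the wedge of $L$, the
presentation complex of $J$, and a circle $z$. Attach $2$-cells realizing the
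relations
$$z^{-1}a_iz=a_i\,\varphi(a_i).$$
We may also attach any number of $2$-cells making a generator of $J$ commute
with a loop in $L$. Call the result $L'$ a {\bf rope extension} of $L$.

\begin{lemma}\label{Rope}
Let $L$ be a bounded connected subcomplex of a complex $Y$ over $X$, and let
$L'$ be a rope extension of $L$. Form $Y'$ by attaching a copy $hL'$ along $hL$
for each $h\in H$, and extend $\mu$ equivariantly so that $L'$ is bounded. Then
the same loops bound in $Y$ and in $Y'$.
\end{lemma}
\begin{proof}
The extension of $\mu$ exists because balls in $X$ are contractible.

Let $\widetilde L'\to L'$ be the regular covering given by the homomorphism
$\pi_1(L')\to J$ that kills $z$ and $\pi_1(L)$. It is pulled back from a
covering of $L'/L$. At each $g\in J$ it contains a copy of $L$ and a copy of $z$.

We claim there is a map $\rho\colon\widetilde L'\to L$ that is the identity on
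every copy of $L$. Choose representatives $g_0$ of the cosets $gA$ and put
$\psi(g_0a)=\varphi(a)$. Then $\psi(ga)=\psi(g)\varphi(a)$ for all $g\in J$ and
$a\in A$. Send the cells over the presentation complex of $J$ to the base
vertex, and send the copy of $z$ at $g$ to a loop representing $\psi(g)$. The
boundary of each remaining $2$-cell goes either to
$\psi(g)^{-1}\psi(ga_i)\varphi(a_i)^{-1}=1$ or to a loop followed by its
reverse. So $\rho$ extends.

Let $f$ be a filling in $Y'$ and let $h\in H$. The set $f^{-1}(hL')$ is compact.
Collapsing everything outside $hL'\setminus hL$ therefore gives a continuous map
of the whole disk $D^2$ to $L'/L$. It lifts to the covering, as $D^2$ is simply
connected. Hence $f|f^{-1}(hL')$ lifts to $\widetilde L'$. Composing the lift
with $\rho$ gives a map into $hL$ that agrees with $f$ on $f^{-1}(hL)$.

Make this replacement for all $h$ at once. The sets $f^{-1}(hL')$ form a locally
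finite family in $U$, and $\mu\circ f$ changes by a bounded distance. The result
is a filling in $Y$.
\end{proof}

\begin{definition}
A complex over $X$ is {\bf effective} if it is obtained from $X^\circ$ by
attaching the $H$-translates of loops $e_1,e_2,\ldots$ at $x_0$, and then the
$H$-translates of $2$-cells along a recursively enumerable family of edge loops
based at $x_0$. We require that $\mu$ is the inclusion on $X^\circ$, that
$\mu(e_i)=\{x_0\}$, and that the union of the enumerated $2$-cells is bounded.
\end{definition}

In the free group on $x,y,z$ put
\begin{equation}\label{Words}
a_i=y^{-i}xy^{i},\qquad u_i=a_i^{-1}z^{-1}a_iz\qquad(i\ge1).
\end{equation}
The elements $a_i$ freely generate a subgroup of the free group $F(x,y)$.

\begin{theorem}\label{Higman}
For each effective complex $Y$ there is a connected $2$-complex $K$, with a free
action of $H$ and with $K/H$ a finite polyhedron, such that a loop in
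$\partial H$ bounds in $Y$ if and only if it is null-homotopic in $\overline K$.
\end{theorem}
\begin{proof}
Apply \ref{Rope} to the wedge $L$ of the loops $e_i$, with $J=F(x,y)$ and
$\varphi(a_i)=e_i$. The new $2$-cells say $e_i=u_i$. Using them to eliminate the
$e_i$, we get an equivalent complex $Y_1$. It is obtained from $X^\circ$ by
attaching the translates of three loops $x,y,z$ and of a bounded recursively
enumerable family $\mathcal C$ of $2$-cells.

The $1$-skeleton of $Y_1$ is locally finite. So the cells of $\mathcal C$ are
attached to a finite connected graph $\Gamma$ containing $x_0$. Now let $L$ be
the union of $\Gamma$ and those cells. Then $\pi_1(L)=F/N$, where
$F=\pi_1(\Gamma,x_0)$ has a finite basis $\{f_i\}$ and $N$ is recursively
enumerable.

Let $A=F'*_NF''$ be the double of $F$ along $N$. It is finitely generated and
recursively presented, so by Higman's theorem \cite{Hig} it embeds in a finitely
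presented group $J$. Define $\varphi\colon A\to F/N$ by $\varphi(f_i')=f_i$ and
$\varphi(f_i'')=1$. Form the rope extension with the finitely many relations
$$z^{-1}f_i'z=f_i'f_i,\qquad z^{-1}f_i''z=f_i'',\qquad [g,f_i]=1,$$
where $z$ is a new circle and $g$ runs over the generators of $J$. By \ref{Rope},
the same loops bound in the resulting complex $Y_2$ as in $Y_1$.

Let $K$ be $Y_2$ without the interiors of the cells of $\mathcal C$ and their
translates. Then $K/H$ is finite, and it is a polyhedron because all $2$-cells
are attached along edge paths. For $w\in N$ the displayed relations give
$z^{-1}w'z=w'w$ and $z^{-1}w''z=w''$, while $w'=w''$ in $J$. Hence $w=1$ follows
from the new cells alone. So each cell of $\mathcal C$ can be mapped, rel
boundary, into the finite complex formed by $\Gamma$ and the new cells. This
gives a retraction $Y_2\to K$ changing $\mu$ by a bounded distance, and $K$ is
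equivalent to $Y_2$.
\end{proof}

\section{Prescribing relations at infinity}\label{SECTION Relations}

We now choose a particular group $H$ and a family of loops in $\partial H$, and
we impose relations among these loops.

\subsection{A family of loops}

Apply \ref{Cone} with $n=2$ to the complete bipartite graph $B=K_{4,4}$. From
now on $H=\pi_1(P)$, $X$ is the universal cover of $P$, and $o$ is a vertex over
$p$. The group $H$ is torsion-free and hyperbolic, and $\dim\partial H\le1$ by
\cite{BesMes}. Lift $c$ to a cone $c\colon B\times[0,\infty)\to X$ at $o$, and
let $s(k)\in\partial X$ be the endpoint of $c(k,\cdot)$. Then
$\log_o\circ s$ is the inclusion of $B$ in $OB$.

Let $X^\circ$ be the complement of the open $\epsilon$-balls about the points of
$H\cdot o$. It is connected and contains $c(B\times[\epsilon,\infty))$. We
identify the $\epsilon$-sphere about $o$ with $OB$, and we triangulate $X$
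equivariantly so that $X^\circ$ is a subcomplex.

Fix a vertex $v$ of $B$. By \ref{Cone}c) there are $t\in H$, $\tau>0$ and
$R>\epsilon$ with
$$t\cdot c(v,\rho)=c(v,\rho+\tau)\quad\text{for }\rho\ge R.$$
So $\xi=s(v)$ is the attracting fixed point of $t$. The repelling fixed point
equals $s(k)$ for at most one $k$, and $k\ne v$. By deleting one vertex of $B$
other than $v$, we find a subgraph $L\cong K_{3,4}$ containing $v$ such that
$s(L)$ misses the repelling point. Let $C\subset\overline X$ be the closure of
$c(L\times[0,\infty))$. It is a cone over $L$, it meets $H\cdot o$ only in $o$,
and the sets $t^mC$ converge to $\xi$ as $m\to\infty$.

Put $\Phi=\pi_1(OB,v)$. Choose edge loops $x,y,z$ in $(L,v)$ that form part of a
basis of $\Phi$. Renumber the loops $u_i$ of \eqref{Words} computably as
$u_{m,j}$, where $m\ge0$ and $j\ge1$. Let $u_{m,0}$ be the constant loop.

\begin{lemma}\label{Values}
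Given a group $\Gamma$ and elements $\theta_{m,j}\in\Gamma$ ($m\ge0$, $j\ge1$),
there are a group $Q\supset\Gamma$ and a homomorphism $\chi\colon\Phi\to Q$ with
$\chi(u_{m,j})=\theta_{m,j}$.
\end{lemma}
\begin{proof}
In the original numbering, let $Q$ be the HNN extension of $F(x,y)\times\Gamma$
with relations $z^{-1}(a_i,1)z=(a_i,\theta_i)$. Send $x,y,z$ to themselves and
the other basis elements to $1$.
\end{proof}

In particular, the elements $u_{m,1},u_{m,2},\ldots$ freely generate a subgroup
$\Phi_m$ of $\Phi$.

Let $\cN$ be the Baire space of sequences $b=(b(0),b(1),\ldots)$ of non-negative
integers. For $b\in\cN$ define a loop in $(\partial X,\xi)$ by the infinite
concatenation
$$\gamma_b=\prod_{m=0}^{\infty}t^m\circ s\circ u_{m,b(m)}.$$
Let $W$ be a finite word in letters $b^{\pm1}$, $b\in\cN$. Substituting
$\gamma_b$ for $b$ gives a loop $\gamma_W$. Substituting $u_{m,b(m)}$ for $b$
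gives an element $W[m]\in\Phi_m$. Put
$$\ell_m=\log_o\circ\, t^{-m}\colon\overline X\setminus\{t^mo\}\to OB.$$
For $m'\ne m$ the map $\ell_m$ is defined on the contractible set $t^{m'}C$. It
also sends a neighborhood of $\xi$ into a contractible neighborhood of $v$. Hence
\begin{equation}\label{Reading}
\ell_m\circ\gamma_W\ \text{ represents }\ W[m].
\end{equation}

\begin{definition}
A {\bf tree of relators} is a decidable set $\cT$ of tuples
$(\beta_1,\ldots,\beta_k)$, $1\le k\le4$, of finite sequences of non-negative
integers. The sequences in a tuple have a common positive length, called its
{\bf height}. We require $\beta_k(0)\ne0$, and we require $\cT$ to be closed
under truncation to smaller positive heights. The {\bf relators} of $\cT$ are
the positive words $b_1\cdots b_k$, $b_i\in\cN$, all of whose truncations lie in
$\cT$.
\end{definition}

The element $r[m]$ is also defined for a tuple $r\in\cT$ of height greater than
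$m$. It is a positive word in the basis of $\Phi_m$, and $r[0]\ne1$.

\begin{theorem}\label{Relations}
Let $\cT$ be a tree of relators and let $\cR$ be its set of relators. There is a
connected $2$-complex $K$, with a free action of $H$ and with $K/H$ a finite
polyhedron, such that:
\begin{itemize}
\item[a)] $\gamma_r$ is null-homotopic in $\overline K$ for each $r\in\cR$,
\item[b)] if $\gamma_W$ is null-homotopic in $\overline K$, then there are
finitely many $r_1,\ldots,r_k\in\cR$ such that, for every $m$, the element
$W[m]$ lies in the normal closure of $r_1[m],\ldots,r_k[m]$ in $\Phi_m$.
\end{itemize}
\end{theorem}

We will build a complex $Y$ over $X$ and show in \ref{YEffective} that it is
equivalent to an effective one. In \ref{RelatorsBound} and \ref{OnlyRelators} we
prove a) and b) for loops that bound in $Y$. Theorem \ref{Relations} then
follows from \ref{Higman}.

\subsection{Diagrams}

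Let $X'$ be $X^\circ$ with a disk attached along each of the loops $t^mu_{m,j}$,
$m\ge0$, $j\ge1$. Such a loop lies in the $\epsilon$-sphere about $t^mo$. We call
the interiors of these disks {\bf caps}. Let $X^+$ be the union of copies $hX'$,
$h\in H$, which share $X^\circ$ and have disjoint caps. Map $X^+$ to $X$ by
coning each cap radially into its ball. Triangulate the caps as cones and
subdivide twice, so that $X^+$ is simplicial.

Since $H$ acts freely on $X$, the complex $X^+$ has exactly one cap at $t^mo$
for each pair $(m',j)$. It is attached along $t^mu_{m',j}$ and belongs to
$t^{m-m'}X'$. We say it has {\bf type} $(m',j)$. Thus
\begin{equation}\label{Caps}
\text{a cap at $t^mo$ of type $(m',j)$ belongs to $X'$ if and only if $m'=m$.}
\end{equation}

Fix a vertex $x_0$ of $X^\circ$ and an integer $\kappa$. The required size of
$\kappa$ is determined in the proof of \ref{RelatorsBound}.

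\begin{definition}
A {\bf diagram of depth $n$} consists of an oriented triangulated disk
$\Delta_n$ whose vertices are natural numbers, subcomplexes
$\Delta_0\subset\cdots\subset\Delta_n$ that are disks, each in the interior of
the next, and a simplicial map $\delta\colon\Delta_n\to X'$. For each $i\le n$
we require:
\begin{itemize}
\item[D1.] The vertices of $\delta(\Delta_i)$ are within $\kappa(i+1)$ edges of
$x_0$, and $\delta(\partial\Delta_i)\subset X^\circ$.
\item[D2.] There is $r\in\cT$ of height $i+1$ such that
$\ell_m\circ\delta|\partial\Delta_i$ is freely homotopic to $r[m]$ for all
$m\le i$.
\end{itemize}
\end{definition}

We assemble all diagrams into one simplicial complex $S$. A diagram of depth $n$
contributes a {\bf piece}, which is $\Delta_0$ if $n=0$ and
$\Delta_n\setminus\Int\Delta_{n-1}$ otherwise. It also contributes a
{\bf collar} $\partial\Delta_n\times[0,1]$, triangulated without interior
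vertices and attached to the piece along $\partial\Delta_n\times\{0\}$. If
$n\ge1$, the inner boundary of the piece is attached to the end
$\partial\Delta_{n-1}\times\{1\}$ of the collar of the restricted diagram. The
maps of the diagrams give $\delta\colon S\to X'$, which on a collar is
independent of the second coordinate.

Join each vertex $w$ of $S$ by a new edge, a {\bf whisker}, to a vertex of
$X^\circ$ nearest to $\delta(w)$. Let $\delta$ send the first half of the
whisker to a shortest edge path in $X'$ from $\delta(w)$ to that vertex, and let
it be constant on the second half. These paths have bounded length.

Let $Y$ be the union of $X^\circ$ and of disjoint translates $hS$, $h\in H$,
with their whiskers. Then $\delta$ extends to an equivariant map
$\delta\colon Y\to X^+$ that is the identity on $X^\circ$. Composing with
$X^+\to X$ makes $Y$ a complex over $X$.

\begin{lemma}\label{YEffective}
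$Y$ is equivalent to an effective complex.
\end{lemma}
\begin{proof}
The complement in $X$ of the open $\epsilon$-ball about $t^mo$ deformation
retracts along geodesics onto the boundary sphere. So the homotopy condition in
D2 says that the edge loops $\delta|\partial\Delta_i$ and $t^mr[m]$ are freely
homotopic in that complement. When true, this can be confirmed by a finite
search, and so can D1. Hence an algorithm lists all diagrams, and with them the
cells of $S$, their images, and a choice of the paths followed by the whiskers.

The cells of $Y$ have images of uniformly bounded diameter in $X$. Collapse each
whisker to its end in $X^\circ$. Then slide the two ends of each edge of $S$ to
a common point of $H\cdot x_0$ along edge paths of bounded length in $X^\circ$.
Do this computably and extend equivariantly. Each edge of $S$ becomes a
translate of a loop $e_i$ at $x_0$. Each triangle becomes a translate of a
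$2$-cell attached along an edge loop of bounded length based at $x_0$. The usual
homotopy equivalences in both directions change $\mu$ by a bounded distance.
\end{proof}

\begin{lemma}\label{RelatorsBound}
If $\kappa$ is large enough, then $\gamma_r$ bounds in $Y$ for every $r\in\cR$.
\end{lemma}
\begin{proof}
Put $\alpha(\rho)=c(v,R+\tau\max(\rho,0))$. Then
$t^m\alpha(\rho)=\alpha(\rho+m)$ for $\rho\ge0$. For each pair $(m,j)$ we define
a continuous family of loops $\lambda^{m,j}_\rho$ in $(X',\alpha(\rho))$,
$\rho\ge-1$. The loop is constant if $j=0$ or $\rho\le m-1$. For $\rho\ge m$ put
$$\lambda^{m,j}_\rho=t^m\cdot c\bigl(u_{m,j}(\cdot),\,R+(\rho-m)\tau\bigr).$$
For $j\ge1$ the loop $\lambda^{m,j}_m$ contracts in the union of
$t^mc(L\times[\epsilon,R])$ and the cap attached along $t^mu_{m,j}$. So we can
define the family for $m-1\le\rho\le m$ within the union of that set and
$\alpha([m-1,m])$.

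For $b\in\cN$, concatenate the loops $\lambda^{m,b(m)}_\rho$ over all $m$,
parametrized as in $\gamma_b$. For bounded $\rho$ only finitely many of them are
non-constant. Concatenate the results over the letters of $r$ to get a loop
$\lambda_\rho$. As $\lambda_{-1}$ is constant, these loops define a map of an
open disk to $X'$. Let $\Delta_i$ be the subdisk $\rho\le i$. The map has three
properties.
\begin{enumerate}
\item The images of $\lambda_\rho$ in $X$ converge uniformly to $\gamma_r$ as
$\rho\to\infty$. This is clear on the intervals of any fixed $m$. The others are
controlled by $t^mC\to\xi$ and $\alpha(\rho)\to\xi$.
\item The image of $\Delta_i$ in $X$ is within $3R+i\tau$ of $o$, because
$d(o,t^mo)\le 2R+m\tau$.
\item For an integer $i\ge0$, the loop $\lambda_i$ lies in $X^\circ$. As in
\eqref{Reading}, $\ell_m\circ\lambda_i$ represents $r[m]$ for $m\le i$.
\end{enumerate}
Take a simplicial approximation with respect to a locally finite triangulation
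in which all $\Delta_i$ are subcomplexes. It moves each point within its
carrier. So it preserves (1) and (3), and it preserves (2) up to an additive
constant. Since $X^\circ$ is quasi-isometric to $X$ and all vertices of caps are
uniformly close to $X^\circ$, condition D1 holds for some $\kappa$ independent
of $r$.

We have obtained diagrams of all depths, each extending the previous one. Their
pieces and collars form an open disk in $S$, and by (1) it is a filling of
$\gamma_r$.
\end{proof}

\subsection{The relators used by a filling}

\begin{lemma}\label{OnlyRelators}
If $\gamma_W$ bounds in $Y$, then the conclusion of \ref{Relations}b) holds.
\end{lemma}
\begin{proof}
Let $f\colon U\to Y$ be a filling, with extension $\bar f$.

Define a continuous function $\nu\colon Y\to[0,\infty]$ as follows. It equals
$n$ on the pieces of $S$ of depth $n$, and it grows linearly from $n$ to $n+1$
across their collars. Along each whisker of $S$ it increases strictly to
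$\infty$. It equals $\infty$ on the rest of $Y$, including $hS$ for $h\ne1$. By
D1 each set $\{\nu\le n\}$ is bounded. So $\nu\circ f$, extended by $\infty$
outside $U$, is continuous on $D^2$.

The preimage under $\bar f$ of the closed $\epsilon$-ball about $t^mo$ is a
compact subset of $U$. Its image under $f$ lies in a finite subcomplex of $Y$.
We draw two conclusions for each $m$.
\begin{itemize}
\item[(i)] The set $J_m$ of all $j$ such that $\delta\circ f$ meets the cap of
type $(m,j)$ at $t^mo$ is finite.
\item[(ii)] The function $\nu\circ f$ has a finite upper bound $N_m$ on the set
of points sent into those caps.
\end{itemize}
For (ii), note that by \eqref{Caps} $f$ sends such points into $S$ or into the
first halves of its whiskers.

{\bf Step 1: cutting the disk.}
For each $n$ choose a compact polyhedral surface $M_n\subset\Int D^2$, possibly
empty or disconnected, such that
$$\{\nu\circ f\le n\}\subset\Int M_n\subset M_n\subset\{\nu\circ f<n+1\}.$$
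Let $\Omega_n$ be the component of $D^2\setminus\Int M_n$ containing
$\partial D^2$. It is a disk with finitely many disjoint holes, and
$\nu\circ f>n$ on it. The boundary of each hole is mapped into a component of
$\{n<\nu<n+1\}$. Such a component is an arc in a whisker or an open collar of
depth $n$. Call the hole {\bf essential} if its boundary winds around a collar a
non-zero number $d$ of times.

By D2, an essential hole has a tuple $r\in\cT$ of height $n+1$ such that
$\ell_m\circ\bar f$ sends its boundary to a conjugate of $r[m]^d$ for all
$m\le n$. As $r[0]^d\ne1$, the hole contains a point of $\bar f^{-1}(o)$. Choose
$\eta>0$ so that $\bar f$ maps the $\eta$-neighborhood of $\bar f^{-1}(o)$ into
the open $\epsilon$-ball about $o$. The boundary of an essential hole is mapped
to $X^\circ$, so the hole contains a round disk of radius $\eta$. Hence the
number of essential holes is bounded independently of $n$.

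{\bf Step 2: reading loops in a group.}
Fix $m$ and a homomorphism $\chi\colon\Phi\to Q$. Let $Z$ be $OB$ with a disk
attached along each $u_{m',j}$, $j\ge1$, that is killed by $\chi$. Then $\chi$
factors through $\pi_1(Z)$.

Let $\Omega\subset D^2$ be closed. Suppose that, of the caps at $t^mo$, the map
$\delta\circ f$ meets on $\Omega$ only those whose types $(m',j)$ satisfy
$\chi(u_{m',j})=1$. Define $\Psi\colon\Omega\to Z$ to be $\ell_m\circ\bar f$
where $\bar f$ is outside the open $\epsilon$-ball about $t^mo$, and
$t^{-m}\circ\delta\circ f$ where $\bar f$ is in the closed ball. The two formulas
agree over the sphere, so $\Psi$ is continuous.

{\bf Step 3: the tuples converge.}
We claim that if $r$ is the tuple of an essential hole of $\Omega_n$ and
$m\le n$, then the $m$-th term of each sequence of $r$ lies in $J_m\cup\{0\}$.

Apply \ref{Values} with $\Gamma$ infinite cyclic. Send $u_{m,j}$ to a fixed
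generator if $j\notin J_m$, and kill all the other $u_{m',j}$. Step 2 then
applies to $\Omega=D^2$. The boundary of the hole contracts in $D^2$, so
$\chi(r[m])^d=1$. As $r[m]$ is a positive word, it contains no $u_{m,j}$ with
$j\notin J_m\cup\{0\}$. This proves the claim.

By Step 1, (i), and a diagonal argument, there is an infinite set of values of
$n$ along which the number $k$ of essential holes is constant and their tuples
$r^n_1,\ldots,r^n_k$ converge term by term. Since $\cT$ is closed under
truncation, the limits $r_1,\ldots,r_k$ belong to $\cR$.

{\bf Step 4: the limits account for $W$.}
Fix $m$, and let $\Gamma$ be the quotient of $\Phi_m$ by the normal closure of
$r_1[m],\ldots,r_k[m]$. By \ref{Values} choose
$\chi\colon\Phi\to Q\supset\Gamma$ that extends the quotient map and kills
$u_{m',j}$ for all $m'\ne m$. Take $n\ge\max(m,N_m)$ in our infinite set, so
large that $r^n_i[m]=r_i[m]$ for all $i$. By (ii), Step 2 applies to
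$\Omega=\Omega_n$.

The map $\Psi$ sends the boundary of an essential hole to a conjugate of a power
of some $r_i[m]$, which $\chi$ kills. On the boundary of any other hole, $\Psi$
factors through an arc or through a null-homotopic map to a collar, so it is
null-homotopic. In $\Omega_n$ the loop $\partial D^2$ is a product of conjugates
of the boundaries of the holes. By \eqref{Reading} we get $\chi(W[m])=1$. Thus
$W[m]$ is trivial in $\Gamma$.
\end{proof}

\section{Peano coverings of boundaries}\label{SECTION Peano}

It remains to choose a tree of relators that presents all the groups we want at
the same time.

\begin{definition}
A group $\Gamma$ is {\bf analytic} if there is a surjection
$e\colon\cN\to\Gamma$ such that the sets
$$A_k=\{(a_1,\ldots,a_k)\in\cN^k : e(a_1)\cdots e(a_k)=1\},\qquad k=2,3,$$
are analytic.
\end{definition}

\begin{example}\label{Analytic}
Every non-empty Polish space is a continuous image of $\cN$ (see \cite{Kec}). So
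all Polish groups, and in particular all countable groups, are analytic. The
fundamental group of a Polish space is analytic as well. Indeed, its loop space
is Polish, and the null-homotopic loops form a continuous image of the Polish
space of based maps of $D^2$.
\end{example}

\begin{proposition}\label{Universal}
There is a tree of relators such that, for the complex $K$ of \ref{Relations},
every analytic group embeds in the group of small elements of
$\pi_1(\overline K,\xi)$.
\end{proposition}
\begin{proof}
Fix a computable coding of finite objects by positive integers. For a finite
list $\omega$ of integers and elements of $\cN$, define
$\langle\omega\rangle\in\cN$ as follows. Its $m$-th term is the code of $\omega$
with all its sequences truncated to length $m+1$. No term of
$\langle\omega\rangle$ is zero. Distinct lists give sequences that differ in all
sufficiently late terms.

Let $k\in\{2,3\}$ and $p,a_1,\ldots,a_k,w\in\cN$. Call the list
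$\omega=(k,p,a_1,\ldots,a_k,w)$ {\bf accepted} if, for each $n$, the sequence
$p$ vanishes at the code of $(k,a_1|n,\ldots,a_k|n,w|n)$. Put
$g(p,a)=\langle 0,p,a\rangle$. For an eventually zero $b\in\cN$, let $\#b$ be
its code as a finite object. Let $\cR$ consist of the following words:
\begin{enumerate}
\item $g(p,a_1)\cdots g(p,a_k)\langle\omega\rangle$ and $\langle\omega\rangle$,
for each accepted $\omega=(k,p,a_1,\ldots,a_k,w)$,
\item $b\,\langle 1,\#b\rangle$ and $\langle1,\#b\rangle$, for each eventually
zero $b$.
\end{enumerate}
The length of a word and the initial term of its last letter tell which of these
forms it must have. In case (2) they also determine $b$. Membership in $\cR$
then amounts to a computable list of conditions, each of which is decided by
finitely many terms. Let $\cT$ consist of the tuples of height $n\ge1$ that have
one of these forms and violate none of the first $n$ conditions that their terms
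decide. It is a tree of relators whose set of relators is $\cR$.

By \ref{Relations}a), $\gamma_b$ is null-homotopic in $\overline K$ when $b$ is
eventually zero. So, for arbitrary $b$, the loop $\gamma_b$ is homotopic to each
of its tails. Therefore every $[\gamma_b]$ is small.

Let $e\colon\cN\to\Gamma$ exhibit an analytic group. An analytic set is the
projection of the set of branches of a tree \cite{Kec}. So there is $p$ such
that, for $k=2,3$, we have $(a_1,\ldots,a_k)\in A_k$ if and only if
$(k,p,a_1,\ldots,a_k,w)$ is accepted for some $w$. The relators (1) show that
$$e(a)\mapsto[\gamma_{g(p,a)}]$$
is well defined (use $k=2$) and is a homomorphism
$\Gamma\to\pi_1(\overline K,\xi)$ (use $k=2,3$).

Suppose $\gamma_{g(p,a)}$ is null-homotopic, and take $r_1,\ldots,r_k$ from
\ref{Relations}b). Define $\theta\colon\cN\to\Gamma$ by $\theta(g(p,a'))=e(a')$
for our parameter $p$, and by $\theta(b)=1$ for all other $b$. Every word in
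$\cR$ has value $1$ under $\theta$.

Only finitely many letters $b$ occur in $g(p,a),r_1,\ldots,r_k$. For large $m$,
those that are eventually zero have $b(m)=0$, and the others have distinct
non-zero $m$-th terms. So there is a homomorphism $\Phi_m\to\Gamma$ sending
$u_{m,b(m)}$ to $\theta(b)$ for all these letters. It kills each $r_i[m]$, hence
it kills $g(p,a)[m]$. That means $e(a)=1$.
\end{proof}

\begin{theorem}\label{Main}
There are a one-ended torsion-free hyperbolic group $G$ and a point
$\xi\in\partial G$ such that:
\begin{itemize}
\item[a)] Every analytic group embeds in the group of small elements of
$\pi_1(\partial G,\xi)$. This includes all Polish groups and the fundamental
groups of all Polish spaces.
\item[b)] If $E\to\partial G$ is a Peano covering map and $E$ is non-empty and
connected, then every analytic group embeds in $\pi_1(E)$. In particular,
$\partial G$ has no generalized universal covering.
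\item[c)] $\partial G$ is a Peano continuum of dimension two, the least
dimension possible for b).
\end{itemize}
\end{theorem}
\begin{proof}
a). Apply \ref{Retract} to the complex $K$ of \ref{Universal}. The inclusion of
the retract $\overline K$ in $\partial G$ is injective on fundamental groups and
sends small elements to small elements. The examples are in \ref{Analytic}.

b). The space $E$ is path-connected and has a point $\tilde\xi$ over $\xi$. Its
fundamental group at $\tilde\xi$ maps isomorphically onto a subgroup
$N\subset\pi_1(\partial G,\xi)$. By \cite[7.2]{BDLM}, $\partial G$ is
homotopically Hausdorff relative to $N$. In particular, for each $g\notin N$
there is a neighborhood of $\xi$ containing no loop that represents an element
of $Ng$. So $N$ contains all small elements.

c). The boundary is a Peano continuum since $G$ is one-ended, and
$\dim\partial G\le2$ by \ref{Retract}. One-dimensional Peano continua have
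generalized universal coverings \cite{FisZas}.
\end{proof}

Since $\partial G$ is itself compact and metrizable, a) cannot be improved:

\begin{corollary}
For $G$ as in \ref{Main} and any group $\Gamma$, the following conditions are
equivalent:
\begin{itemize}
\item[a)] $\Gamma$ embeds in an analytic group,
\item[b)] $\Gamma$ embeds in the fundamental group of the universal Peano
covering space of $\partial G$,
\item[c)] $\Gamma$ embeds in $\pi_1(\partial G)$,
\item[d)] $\Gamma$ embeds in the fundamental group of some Polish space.
\end{itemize}
\end{corollary}

The next corollary shows that homotopy classes of loops in a boundary need not
have any Borel description (compare \cite{Wu}).

\begin{corollary}
For $G$ as in \ref{Main}, every analytic equivalence relation on $\cN$ reduces
continuously to homotopy of loops in $(\partial G,\xi)$.
\end{corollary}
\begin{proof}
Let $\Gamma$ be the free abelian group on the set of equivalence classes. The
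space $\bigsqcup_{n\ge1}(\cN\times\{\pm\})^n$ of formal sums is homeomorphic to
$\cN$ and exhibits $\Gamma$ as an analytic group. In the proof of
\ref{Universal} the map $a\mapsto\gamma_{g(p,a)}$ is continuous. Restrict it to
the sums with a single positive term.
\end{proof}

None of this happens in the presence of enough reflections. Recall that a space
$Z$ is {\bf $1$-$UV_0$} if each neighborhood $U$ of each point contains a
neighborhood $V$ of that point such that loops in $V$ that contract in $Z$ also
contract in $U$. Brazas and Fischer \cite{BraFis} proved that path-connected
metrizable $1$-$UV_0$ spaces have generalized universal coverings.

\begin{proposition}
If $W$ is a one-ended hyperbolic Coxeter group, then each point of $\partial W$
has arbitrarily small neighborhoods that are retracts of $\partial W$. Hence
$\partial W$ has a generalized universal covering.
\end{proposition}
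\begin{proof}
Let $\Sigma$ be the Davis complex with its CAT(0) metric \cite{Dav}. Its walls
form a locally finite family, and each wall bounds two convex half-spaces that
are exchanged by a reflection. Fix a point $x$ on no wall, and let
$\zeta\in\partial\Sigma=\partial W$. Chambers are compact, so the ray from $x$
to $\zeta$ crosses infinitely many walls. Given $R$, choose one of them that
misses the $R$-ball about $x$. Let $D$ and $D'$ be its closed half-spaces, with
$x\in D'$.

The distance to $D'$ is convex along the ray. It starts at zero and becomes
positive, so it is unbounded. Thus $\zeta\notin\partial D'$, and $\partial D$ is
a neighborhood of $\zeta$. As $D$ is convex and misses the $R$-ball, the visual
diameter of $\partial D$ tends to $0$ as $R\to\infty$.

The closed sets $\partial D$ and $\partial D'$ cover $\partial W$. They meet in
the boundary of the wall, which the reflection fixes pointwise. The identity on
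$\partial D$ and the reflection on $\partial D'$ therefore define a retraction
onto $\partial D$. Composing null-homotopies with these retractions shows that
$\partial W$ is $1$-$UV_0$.
\end{proof}

In \ref{Main} the obstruction to a simply connected cover consists of small
loops. We do not know whether the subtler obstruction found in \cite{VirZas} can
occur by itself in a boundary.

\begin{problem}
Suppose the boundary of a one-ended hyperbolic group has no non-trivial small
elements at any point. Does it have a generalized universal covering?
\end{problem}

\end{document}
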